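# Few orbits suffice: polynomial-time classical simulation of local Hamiltonians with hidden symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringewatt and Jarret showed how to sample the ground state of a $k$-local stoquastic Hamiltonian whose hidden symmetries leave $N$ classes of basis states. Their algorithm makes about $N^2$ graph isomorphism tests on $\mathrm{poly}(n)$ vertices, so its time bound is superpolynomial in the number of qubits $n$ even when $N$ is polynomial. We construct the effective Hamiltonian in time $N^{1+o(1)}\mathrm{poly}(n)$. This gives ground-state sampling in time polynomial in $n$ and $N$, with no assumption on the gap. It also gives real-time simulation of non-stoquastic Hamiltonians, including those with arbitrary local drivers. The key is a structure theorem: few classes force the qubits to fall into a few families of small interchangeable cells. We find these cells and shrink every isomorphism test to $\mathrm{polylog}(nN)$ vertices.

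***Introduction.—*** Symmetry can confine an adiabatic computation to a subspace of dimension $N\ll 2^n$. Several examples that defeat Monte Carlo simulation of stoquastic Hamiltonians are of this kind [2, 3]. Bringewatt and Jarret [1] showed that such symmetries cannot give an exponential quantum speedup for $k$-local Hamiltonians, even if they are hidden. Their result leaves room for a superpolynomial speedup. In this work we rule that out too.

***Background.—*** The algorithm of Ref. [1] collects one basis state from each symmetry class and compares states by graph isomorphism (GI). With Babai's algorithm [4], this costs $N^2\exp((\log n)^{O(1)})$. The comparison is GI-complete in general, and a recently announced bound of $2^{o(\log^2n)}$ for GI [6] still does not make it polynomial.

Later work obtains polynomial time under additional assumptions. Permutation-invariant systems can be simulated when the symmetry is known [7, 8]. Hidden permutation symmetries can be found when the interaction degree is bounded [9]. Methods for general Hamiltonians still use unrestricted graph automorphism [10, 11]. The oracle separations for stoquastic computation [12] concern nonlocal Hamiltonians.

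***Approach.—*** Fix $k\ge2$ and write basis states as $x\in\{\pm1\}^n$. The input is a list $H_1,\dots,H_q$ of $k$-local Pauli sums with rational coefficients, such as a driver and a cost function. Let $\ell\ge n$ be the input length.

A *signed permutation* permutes the qubits and flips some of them. It is a *symmetry* if it commutes with every $H_a$. These are the symmetries that the clausal graphs of Ref. [1] are built to detect. That paper treats Hamiltonians of the form

$$H=-\sum_b\alpha_bX_b-\sum_b\beta_bY_b+\sum_b\kappa_bZ_b, \tag{1}$$

where $b$ ranges over sets of at most $k$ qubits. We allow coefficients of either sign.

We also allow arbitrary mixed Pauli terms if the symmetry group is *anchored*, meaning that it preserves some real polynomial $f(x)$ of degree at most $k$ that depends on all $n$ variables. This holds for every $k$-local driver when the diagonal cost function involves every qubit. It also holds for every group that fixes a basis state $v$, known or not: take $f=\sum_iv_ix_i$.

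**Can hidden symmetry be exploited in polynomial time without a polynomial-time algorithm for GI?** Our main result says that it can.

For a combination $H$ of the $H_a$, let $\Lambda$ be the sum of the absolute values of its Pauli coefficients. Its *effective gap* is the gap between its two lowest distinct eigenvalues on the symmetric subspace. If its ground space is degenerate, "ground state" means the normalized projection of $|+\rangle^{\otimes n}$ onto that space.

**Theorem 1.** *Let $G$ be a group of symmetries with $N$ orbits on the basis states. Suppose that every $H_a$ has the form (1), or that $G$ is anchored. A classical algorithm that is told nothing about $G$ can sample computational-basis measurements of the following states to total variation distance $\epsilon$.*

*(a) The ground state of a stoquastic combination $H$, in time $\mathrm{poly}(\ell,N,\log\epsilon^{-1})$. Given a lower bound $\gamma$ on the effective gap, the time is $N^{1+o(1)}\mathrm{poly}(\ell,\Lambda/\gamma,\log\epsilon^{-1})$.*

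*(b) The state reached from $|+\rangle^{\otimes n}$ under a piecewise-constant schedule of combinations, stoquastic or not, in time $N^{1+o(1)}\mathrm{poly}(\ell,\int\!\Lambda\,dt,\log\epsilon^{-1})$.*

The combination or schedule counts as part of the input. Implied constants depend only on $k$. All proofs are in the supplemental material.

***Mapping I: $H$ to $\chi_x$.—*** Let $H_a^x$ be $H_a$ conjugated by flips of the qubits with $x_i=-1$. We encode these operators as a coloring $\chi_x$ of $[n]^k$. If the distinct entries of a tuple are $j_1,\dots,j_r$, in order of first appearance, its color lists the coefficients, in every $H_a^x$, of the $3^r$ Pauli strings with that support.

A signed permutation sending $x$ to $y$ is a symmetry exactly when its underlying permutation sends each $H_a^x$ to $H_a^y$. Thus $x$ and $y$ lie in one orbit of the full symmetry group exactly when $\chi_x\simeq\chi_y$.

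Disjoint nonempty sets $M_1,\dots,M_m$, called *cells*, form a *family* for a group if, for each $u\ge2$, the group contains an involution $s_u$ that interchanges $M_1$ and $M_u$ and fixes everything else. The $s_u$ generate a copy of $S_m$ that permutes the cells in parallel. We call its transpositions $(t\,u)$ *exchanges*. We allow $m=1$.

The *width* of a coloring $\chi$ is the least value of $\sum_{\mathcal F}(\text{cell size of }\mathcal F)$ over collections of families for $\mathrm{Aut}(\chi)$ that cover all points. Different families may overlap. The width is at most $n$.

**Theorem 2.** *If some anchored group of symmetries has $N$ orbits, then every $\chi_x$ has width at most $(\log 4nN)^{O(1)}$.*

**Theorem 3.** *A deterministic algorithm assigns labels to colorings of $[n]^k$ so that two colorings get the same label exactly when they are isomorphic. On a coloring of width $w$, its time is polynomial in the input length times $\exp((\log 2w)^{O(1)})$. It need not be given $w$.*

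Together, these theorems label the orbit of any basis state in time

$$\mathrm{poly}(\ell)\exp\big((\log\log 4nN)^{O(1)}\big)=\mathrm{poly}(\ell)\,N^{o(1)}. \tag{2}$$

Both theorems have antecedents. Babai, Beals and Takácsi-Nagy [13] related few orbits to efficient string isomorphism under a *given* permutation group, and Babai and Pyber [14] showed that few orbits force large alternating composition factors. Families of cells are a finite version of the cellular structures that arise from slow orbit growth in infinite groups [15]. Schweitzer [16] gave parameterized algorithms for automorphisms of small support. Here the group is unknown and may flip qubits, and we need a polynomial-time reduction to an exponentially smaller instance.

***The algorithm.—*** We enumerate orbits by a neighbor search, as in Ref. [1], with labels in place of pairwise tests.

> **Algorithm 1: FindOrbits**
> 1. Put any basis state in a queue and store its label.
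> 2. Remove a state from the queue and label its $n$ single-flip neighbors.
> 3. Store and enqueue one neighbor for each new label.
> 4. Repeat from step 2 until the queue is empty.

The hypercube is connected and symmetries preserve adjacency, so this finds a representative $x_O$ of every orbit $O$. Let $c(O,O')$ count the neighbors of $x_O$ in $O'$. The relations $|O|c(O,O')=|O'|c(O',O)$ and $\sum_O|O|=2^n$ determine all orbit sizes. On functions that are constant on orbits, $H$ acts by

$$H'(O,O')=\sum_{y\in O'}\langle x_O|H|y\rangle. \tag{3}$$

Each row needs $n^{O(k)}$ labels. By Eq. (2), building $H'$ takes time $N^{1+o(1)}\mathrm{poly}(\ell)$, which is nearly linear in its dimension.

We compute the desired state $\phi$ using $H'$ and choose $O$ with probability proportional to $|O||\phi(x_O)|^2$. A conditioned random walk then returns a nearly uniform member of $O$.

***Mapping II: $\chi$ to its kernel.—*** To compute labels, we find the cells and discard all but a few from each family. Fix a trial width $w$ and put $\mu=2wk+k+3$.

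For a set $W$ of points, a *pattern* is a tuple in $(W\cup\{*\})^k$. For patterns $a,b$ with stars in the same positions, let $D(a,b)$ be the set of fillings of the stars by points outside $W$ for which $a$ and $b$ get different colors. A point is *heavy* for $(a,b)$ if it occurs in at least $|D(a,b)|/(2w)>0$ of these fillings. Each pair has at most $2wk$ heavy points.

> **Algorithm 2: Label.** For $w=1,2,4,\dots$:
> 1. For each pair $u\ne v$, start with $W=\{u,v\}$. Add all heavy points simultaneously, and repeat until there are none. Call the result $W(u,v)$.
> 2. Put $P(z)=\{u: z\in W(u,v)\text{ for more than }w\text{ choices of }v\}$. A nonempty set $P$ is a *candidate* if $|P|\le w$ and $P(z)=P$ for all $z\in P$.
> 3. Call candidates $P,P'$ equivalent if an automorphism supported in $P\cup P'$ maps $P$ onto $P'$.
> 4. From each class of at least $k+4$ candidates, delete all but $k+2$. Mark the retained candidates, their grouping into classes, and the original class sizes. The marked induced coloring on the remaining points is the *kernel*.
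> 5. If the kernel has at most $(\mu+k+2)w$ points, return $w$ and the canonical form of the kernel.

Only steps 3 and 5 use GI algorithms, and they do so on $w^{O(1)}$ vertices.

***Discussion.—*** There is no conflict with the GI-completeness found in Ref. [1]. Our results show that any hard comparison has $N$ so large that listing the orbits dominates the cost.

They also give a statement about graphs. Take $H=\sum_{ij\in E}Z_iZ_j+\sum_iZ_i$ and $x=(1,\dots,1)$. A graph whose automorphism group has $N$ orbits on vertex subsets then has a complete isomorphism invariant computable within the bound (2).

Near-symmetries can be recovered by rounding. Suppose $H$ has the form (1) with $r$ terms, and its coefficients are within $\delta$ of those of an unknown $H_0$ of the same form. Sort their magnitudes together with $0$, and cut the list wherever consecutive entries differ by more than $2\delta$. Round each magnitude down to the least entry of its group.

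Magnitudes that are equal in $H_0$ become equal, those at most $\delta$ in $H_0$ become zero, and surviving coefficients have their signs from $H_0$. The rounded Hamiltonian therefore has every symmetry of $H_0$. It is within $2r^2\delta$ of $H$ in norm, so Theorem 1(b) simulates evolution under $H$ for time $t$ with additional error $O(r^2\delta t)$.

***Conclusion.—*** For Hamiltonians of the form (1), and for arbitrary local Hamiltonians with anchored symmetry, polynomially many orbits imply polynomial-time classical simulation. The result is asymptotic, and its constants are large.

Two cases remain open. For mixed Pauli terms without an anchor, our labels are still correct, but we can bound the cost of building $H'$ only by $N\,\mathrm{poly}(\ell)\exp((\log n)^{O(1)})$. We also do not treat small invariant subspaces that arise from anything other than signed permutations.

# Supplemental material

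## S1: Minimal example

Take $m$ dimers $(a_t,b_t)$ and

$$H=-\sum_t(X_{a_t}+X_{b_t})+\sum_t(Z_{a_t}+Z_{a_t}Z_{b_t})+\sum_{t<u}Z_{a_t}Z_{a_u}.$$

The symmetries permute the dimers, so $N=\binom{m+3}{3}$. In any basis state $x$, the dimers in each of the four configurations form a family. Hence $\chi_x$ has width at most $8$.

Suppose dimers $1$ and $2$ have the same configuration and $m>2w+2$. Starting from $W=\{a_1,a_2\}$, the patterns $(a_1,*)$ and $(a_2,*)$ disagree only at $b_1$ and $b_2$. Both points are heavy and are added. The patterns $(a_1,*)$ and $(b_1,*)$ then disagree at all $m-2$ remaining $a_t$, so none of those is heavy. The closure consists of exactly the two dimers.

## S2: Tools

Logarithms are base two. Signed permutations act on the $2n$ literals $(i,\pm)$. Such a permutation is *supported in* a set of qubits if it fixes the literals of all other qubits.

We use four published results, which rely on the classification of finite simple groups.

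- **(F1)** Graphs on $p$ vertices have canonical forms computable in time $\exp((\log p)^{O(1)})$ [4, 5]. A coloring of $[p]^k$ is encoded by a graph on $p^{O(k)}$ vertices together with its sorted list of colors.
- **(F2)** A primitive group of degree $m$ that does not contain $\mathrm{Alt}(m)$ has order less than $50m^{\sqrt m}$ [17].
- **(F3)** For $m\ge10$, every proper subgroup of $\mathrm{Alt}(m)$ of index less than $\binom m2$ is a point stabilizer [18, Theorem 5.2A].
- **(F4)** Let $K$ be a permutation group of degree $p$, and let $\varphi:K\to\mathrm{Alt}(T)$ be onto, with $|T|>\max(8,2+\log p)$. Call a point *unaffected* if its stabilizer maps onto $\mathrm{Alt}(T)$. Then the pointwise stabilizer of all unaffected points maps onto $\mathrm{Alt}(T)$. This is Babai's Unaffected Stabilizer Theorem [4].

A group of plain or signed permutations is *$k$-closed* if it contains every such permutation that agrees, on each set of at most $k$ qubits, with some group element. Automorphism groups of colorings of $[n]^k$ are $k$-closed. So is the group of all signed permutations that preserve a list of $k$-local operators.

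The first lemma adapts Bochert's classical commutator argument.

**Lemma 1.** *Let $K$ be $k$-closed. Let $g\in K$ be supported in $U$, and let $S\subset U$ satisfy $gS\cap S=\emptyset$. Suppose $h_1,\dots,h_{k+2}\in K$ are supported in sets $V_i$ with $V_i\cap U=S$, and that $S,h_1S,\dots,h_{k+2}S$ are pairwise disjoint. Then $K$ contains the involution that acts as $g$ on $S$, as $g^{-1}$ on $gS$, and trivially elsewhere.*

*Proof.* The set $h_iS$ lies outside $U$, and $gS$ lies outside $V_i$. Direct evaluation shows that $gh_ig^{-1}h_i^{-1}$ sends $v\mapsto gv\mapsto h_iv\mapsto v$ for each point or literal $v$ of $S$, and fixes everything else.

Any $k$ qubits miss two of the sets $h_iS$, say $h_1S$ and $h_2S$. The two corresponding commutators generate $\mathrm{Alt}(4)$ acting in parallel on $S,gS,h_1S,h_2S$. The element $(S\;gS)(h_1S\;h_2S)$ agrees with the desired involution on those $k$ qubits. Now apply $k$-closure. ∎

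A nonzero polynomial of degree $d$ on the hypercube is nonzero at a fraction at least $2^{-d}$ of the points. Applied to coefficients, this gives the following fact.

**(R)** If some variables of a polynomial of degree at most $k$ are assigned uniformly at random, each unassigned relevant variable stays relevant with probability at least $2^{-k}$.

Put $\eta=1/(k2^k)$. The next lemma uses the influence argument of Nisan and Szegedy [19].

**Lemma 2.** *A polynomial $f$ of degree at most $k$ with $d$ relevant variables takes at least $1+\eta d$ values on the hypercube.*

*Proof.* Suppose $f$ takes $v$ values. By interpolation, the indicator $I$ of each level set has degree at most $k(v-1)$. Let $x^i$ be $x$ with bit $i$ flipped. For relevant $i$, we have $\Pr[f(x)\ne f(x^i)]\ge2^{1-k}$. Fourier expansion gives

$$d\,2^{1-k}\le\tfrac12\sum_I\sum_i\mathbb E\big(I(x)-I(x^i)\big)^2=2\sum_I\sum_S|S|\hat I(S)^2\le2k(v-1).\qquad∎$$

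**Lemma 3.** *Let $G$ be anchored, with at most $N$ orbits on basis states. If $K\le G$ has orbits $\Omega_1,\dots,\Omega_r$ on the qubits, then*

$$\sum_j\log(1+|\Omega_j|)\le C\log\big(N[G:K]\big),\qquad C=k8^k. \tag{4}$$

*In particular, $r\le C\log(N[G:K])$.*

*Proof.* For each $j$, choose a monomial of the anchor $f$ that meets $\Omega_j$. Let $f_j$ be the sum of the terms of $f$ whose supports lie in the $K$-orbit of its support. Then $f_j$ is $K$-invariant, depends on every variable of $\Omega_j$, and involves at most $k$ of the orbits.

Declare each orbit *free* independently with probability $1/2$. Call $j$ *good* if $\Omega_j$ is the only free orbit involved in $f_j$. This has probability at least $2^{-k}$. Assign random values to all variables in the non-free orbits. For good $j$, let $d_j$ count the variables on which $f_j$ still depends, and put $d_j=0$ otherwise. By (R), $\mathbb E\,d_j\ge4^{-k}|\Omega_j|$.

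The good $f_j$ now depend on disjoint sets of variables. By Lemma 2, they jointly take at least $\prod_j(1+\eta d_j)$ values. Distinct joint values belong to distinct $K$-orbits of basis states, and there are at most $N[G:K]$ such orbits. By concavity,

$$\log(1+\eta d_j)\ge\frac{\eta d_j}{|\Omega_j|}\log(1+|\Omega_j|).$$

Summing over $j$ and taking expectations proves (4). ∎

## S3: Proofs

### Proof of Theorem 2

Enlarge $G$ to the group of all symmetries that preserve the anchor $f$. It is $k$-closed and has at most $N$ orbits. Put $L=\log(4nN)\ge2$ and $m_0=C_1L^2$, where $C_1$ is a sufficiently large constant depending on $k$.

By Lemma 3, $G$ has at most $CL$ orbits on qubits. Those of size at most $(2Lm_0)^{C+1}$ contain $L^{O(1)}$ qubits in total, and we cover these by one-point families. Fix a larger orbit $\Omega$.

*Step 1: an alternating action.* Take a maximal chain of $G$-invariant partitions of $\Omega$, from $\{\Omega\}$ down to singletons. Let $\mathcal B$ be the first partition with at least $L$ blocks. Suppose it has $a$ blocks of size $d$.

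The subgroup preserving every block has index at most $a^a$. Its orbits within each block contribute at least $\log(1+d)$ to (4). Hence

$$a\log(1+d)\le C(L+a\log a)\le Ca\log 2a,$$

so $|\Omega|=ad\le(2a)^{C+1}$. It follows that $a>Lm_0$.

The preceding partition has fewer than $L$ blocks. Let $\Delta$ be any one of them. It contains $m>m_0$ blocks of $\mathcal B$. Its stabilizer has index less than $L$ and, by maximality of the chain, induces a primitive group $Q$ on these $m$ blocks.

The kernel of this action has at least $m$ orbits on qubits, so Lemma 3 gives $m\le C(2L+\log|Q|)$. For large $C_1$, this inequality and (F2) force $Q\ge\mathrm{Alt}(m)$. We thus have a subgroup $G_1\le G$ of index less than $2L$ and a surjection $\varphi:G_1\to\mathrm{Alt}(m)$ given by the action on the blocks.

*Step 2: a family covering $\Delta$.* The kernel of $\varphi$ has index at most $L\,m!$ in $G$. By Lemma 3, it has at most $2C(2L+m\log m)<\binom m2$ orbits on literals.

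For a literal $\lambda$, the index of $\varphi((G_1)_\lambda)$ in $\mathrm{Alt}(m)$ equals the number of these orbits inside $G_1\lambda$. By (F3), $\varphi((G_1)_\lambda)$ is therefore either $\mathrm{Alt}(m)$ or the stabilizer of a unique $t\in[m]$.

Let $M_t$ consist of all qubits, in $\Omega$ or not, whose literals give the stabilizer of $t$. The $M_t$ are disjoint, $G_1$ permutes them through $\varphi$, and $M_t$ contains the $t$-th block of $\Delta$.

Take $T\subset[m]$ of size $\tau=\lceil L\rceil+8$, and apply (F4) to $\varphi^{-1}(\mathrm{Alt}(T))$ acting on literals. All literals outside $\bigcup_{t\in T}M_t$ are unaffected. So every even permutation of $T$ is induced by an element of $G_1$ supported in $\bigcup_{t\in T}M_t$.

Given $u\ne1$, choose such a set $T$ containing $1$ and $u$. Since $m\ge(k+3)\tau$, we can choose $k+2$ more sets of size $\tau$ that meet $T$ and one another exactly in $\{1\}$. From $T$ obtain $g$ with $gM_1=M_u$. From the other sets obtain elements $h_i$ that move $M_1$ to other cells. Lemma 1 with $S=M_1$ gives the involution $s_u$. Thus $M_1,\dots,M_m$ is a family for $G$.

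*Step 3: types.* Let $J$ be the group of elements of $G$ supported in $M_1$. The *type* of cell $M_t$ in state $x$ is the $J$-orbit of $s_t(x|_{M_t})$, where $s_1$ is the identity. We claim:

(∗) Distinct cells $M_t,M_u$ have the same type in $x$ exactly when some involution in $G$ fixes $x$, interchanges these cells, and fixes all other qubits.

Equal types mean that $(t\,u)h$ maps $x|_{M_t}$ to $x|_{M_u}$ for some $h\in G$ supported in $M_t$. Then $h^{-1}(t\,u)h$ is the required involution.

Conversely, let $g$ be such an involution. The element $g'=(t\,u)g$ preserves both cells. Let $h$ act as $g'$ on $M_t$ and trivially elsewhere. Any $k$ qubits miss some cell $M_v$ with $v\neq t$, and conjugating $g'$ by $(u\,v)$, or by the identity if $v=u$, gives an element that agrees with $h$ on them. Hence $h\in G$ by $k$-closure. Since $(t\,u)h$ agrees with $g$ on $M_t$, the types are equal. This proves (∗).

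*Step 4: few types and small cells.* Let $\sigma$ be the number of possible types and put $r=\min(\sigma,m)$. By (∗), the multiset of multiplicities of the types occurring in $x$ is constant on $G_1$-orbits.

For an integer partition $r=r_1+r_2+\cdots$ with $r_1\ge r_2\ge\cdots$, assign the $i$-th type to $r_i$ cells. Assign the first type to the remaining $m-r$ cells. Different partitions give different multisets. There are at least $2^{\lfloor\sqrt r\rfloor-1}$ partitions, obtained by padding subsets of $\{2,\dots,\lfloor\sqrt r\rfloor\}$ with ones. Therefore

$$2^{\lfloor\sqrt r\rfloor-1}\le2LN\le2^{2L-2}.$$

So $r<4L^2$. As $m>4L^2$, we get $\sigma<4L^2$.

By (R), some assignment outside $M_1$ leaves $f$ dependent on at least $2^{-k}|M_1|$ variables of $M_1$. The restricted polynomial is $J$-invariant, so it takes at most $\sigma$ values. Lemma 2 gives $|M_1|\le2^k\sigma/\eta=O(L^2)$.

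Finally, fix any $x$. By (∗), the cells of each type form a family for $\mathrm{Aut}(\chi_x)$. These families cover $\Delta$ with total cell size $O(L^4)$. There are fewer than $L$ choices of $\Delta$ in each of at most $CL$ orbits. The width of $\chi_x$ is thus $L^{O(1)}$. ∎

### Proof of Theorem 3

*Step 1: the algorithm is well defined.* Candidates are disjoint by definition. Their equivalence is transitive: if $g$ interchanges $P,P'$ and $h$ interchanges $P',P''$, then $hgh^{-1}$ interchanges $P,P''$ and is supported in their union. By Lemma 1, each class with at least $k+4$ members is a family.

To test equivalence, put $W=P\cup P'$. Color each pattern over $W$ by the function sending its fillings outside $W$ to their colors. A permutation of $W$ extends by the identity to an automorphism exactly when it preserves these pattern colors. We therefore compare two copies of this coloring, one with $P$ marked and one with $P'$ marked. This is an isomorphism test on at most $2w+1$ points, with $*$ distinguished.

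There are at most $(n+1)^{2k}$ pairs of patterns and $n^k$ fillings, and each closure takes at most $n$ rounds. By (F1), a trial with parameter $w$ takes polynomial time multiplied by $\exp((\log2w)^{O(1)})$.

*Step 2: labels are complete invariants.* Steps 1–3 of Algorithm 2 commute with isomorphisms. Different choices of retained cells are related by exchanges. Isomorphic inputs therefore get equal labels.

Conversely, let $\psi$ be an isomorphism between the kernels of $\chi$ and $\chi'$. In each matched pair of classes, number the cells so that the retained ones come first and $\psi M_u=M'_u$ for $u\le k+2$. Let $s_u$ be the exchanges $(1\,u)$ of $\chi$.

For $2\le u\le k+2$, put $s'_u=\psi s_u\psi^{-1}$, extended by the identity outside the kernel. This preserves the colors of tuples in the kernel. Any $k$-tuple can be moved into the kernel by exchanges of $\chi'$ that avoid $M'_1$ and $M'_u$, because $k$ other retained cells are available. Those exchanges commute with $s'_u$. Hence $s'_u\in\mathrm{Aut}(\chi')$.

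For $u>k+2$, let $s'_u$ be an exchange $(1\,u)$ of $\chi'$, and extend $\psi$ to $M_u$ as $s'_u\psi s_u$. The marked class sizes agree, so the extension is a bijection. It satisfies $\psi s_u=s'_u\psi$ for every class and every $u$. Each tuple can be moved into the kernel by products of the $s_u$, so $\psi$ preserves all colors. Thus $\chi\simeq\chi'$.

It remains to show that the algorithm stops once $w$ is at least the width.

*Step 3: atoms.* Call a set *large* if it has at most $w$ points and is a cell of a family with at least $\mu$ cells. An *atom* is an inclusion-minimal large set.

Suppose large sets $M,M'$ meet in $S\ne\emptyset$. Choose another cell $M_2$ in the family of $M$ that misses $M'$. Since $\mu\ge2w+k+2$, the family of $M'$ has $k+2$ cells that miss $M\cup M_2$. Apply Lemma 1 to the exchange $g$ of $M$ with $M_2$ and to the exchanges of $M'$ with those cells. It shows that the restriction of $g$ to $S\cup gS$ is an automorphism.

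Conjugating by exchanges shows that the family of $M$ restricts to a family on the copies of $S$. Multiplying by the original exchanges does the same for $M\setminus S$, if that set is nonempty.

Two conclusions follow. Distinct atoms are disjoint. Every family with at least $\mu$ cells of size at most $w$ splits into families of atoms, with the same number of cells and the same total cell size.

Let $R$ be the set of points in no atom. Write $A(u)$ for the atom containing $u$, with $A(u)=\emptyset$ for $u\in R$.

*Step 4: closures avoid other atoms.* We show by induction on rounds that

$$W(u,v)\subset R\cup A(u)\cup A(v). \tag{5}$$

Suppose a point $z$ in another atom is heavy for $(a,b)$. At least $\mu-2$ cells in the family of that atom, including its own cell, miss the current set $W$. Exchanges among them fix $W$ pointwise and preserve $D(a,b)$. This gives at least $\mu-2>2wk$ heavy points for one pair, a contradiction.

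*Step 5: closures contain their own atoms.* Let $u$ lie in an atom $A$. Let $g$ exchange $A$ with another cell of its family, and put $v=gu$ and $W=W(u,v)$. Since $g$ preserves $\{u,v\}$, it preserves $W$.

Take any pattern $a$ over $W$. Every filling in $D(a,ga)$ contains a point moved by $g$, because $g$ is an automorphism. At most $2w$ points are moved. If $D(a,ga)$ were nonempty, one of them would be heavy, and the closure would not have stopped. Thus $D(a,ga)$ is always empty.

It follows that $g$ restricted to $W$, and extended by the identity, is an automorphism. Conjugating by exchanges shows that $A\cap W$ is large. By minimality, $A\subset W(u,v)$.

*Step 6: the kernel is small.* Let $z$ lie in an atom $A$. If $u\in A$, Step 5 gives at least $\mu-1>w$ points $v$ with $z\in W(u,v)$. If $u\notin A$, then (5) forces any such $v$ to lie in $A$, leaving at most $w$ choices. Hence $P(z)=A$, and every atom is a candidate.

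Now take a cover by families with total cell size at most $w$. The families with fewer than $\mu$ cells cover at most $\mu w$ points. The others split into families of atoms with total cell size at most $w$. Each of these lies in a class with at least $\mu\ge k+4$ members. The kernel retains at most $(k+2)w$ points from those classes.

So the kernel has at most $(\mu+k+2)w$ points, and the algorithm stops before $w$ reaches twice the width. ∎

### Proof of Theorem 1

*Reduction to the anchored case.* Suppose every $H_a$ has the form (1). If qubit $i$ occurs in no $Y_b$ or $Z_b$ term, then $X_i$ commutes with every $H_a$. In both target states, that qubit is $|+\rangle$. We set $X_i=1$, delete the qubit, and output a random bit for it. This preserves stoquasticity.

The group $G$ acts on the remaining qubits as a group of symmetries with at most $N$ orbits. A flip negates both $Y_i$ and $Z_i$, so for each $H_a$ the polynomials

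$$\sum_b\beta_b\prod_{i\in b}x_i\qquad\text{and}\qquad\sum_b\kappa_b\prod_{i\in b}x_i$$

are invariant. A generic linear combination of all these polynomials is an anchor.

In either case of the theorem, Theorems 2 and 3 now give Eq. (2). Algorithm 1 finds the orbits of the full symmetry group, of which there are at most $N$, and builds $H'$. In the orthonormal basis of uniform superpositions over orbits, $H$ has entries $\sqrt{|O|/|O'|}\,H'(O,O')$. Applying it to a vector takes $N\,\mathrm{poly}(n)$ arithmetic operations.

*Part (a).* The matrix $2\Lambda-H$ is entrywise nonnegative. By the Perron–Frobenius theorem, $H$ has a nonnegative unit ground vector, whose overlap with $|+\rangle^{\otimes n}$ is at least $2^{-n/2}$.

Power iteration from $|+\rangle^{\otimes n}$ stays in the symmetric subspace. The eigenvalues of $2\Lambda-H$ lie in $[\Lambda,3\Lambda]$, so each step suppresses excited components by a relative factor at most $1-\gamma/(3\Lambda)$. Thus $O((\Lambda/\gamma)(n+\log\epsilon^{-1}))$ steps suffice.

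If no gap bound is given, note that the characteristic polynomial of $H'$ has rational coefficients with $\mathrm{poly}(\ell,N)$ bits. By the standard root-separation bound, its distinct roots differ by at least $2^{-\mathrm{poly}(\ell,N)}$. We then reach the required power by polynomially many squarings in the orthonormal basis, normalizing the trace after each. Every squaring amplifies errors by at most $\mathrm{poly}(N)$, so polynomially many bits suffice.

*Part (b).* Divide the schedule into steps of constant Hamiltonian with $\Lambda\,\Delta t\le1$. Apply a truncated Taylor series for each step in the orthonormal orbit basis. The number of terms needed is logarithmic in the number of steps and in $\epsilon^{-1}$.

*Sampling within an orbit.* Consider the walk $\Pi$ that resamples one uniformly chosen bit. Its eigenvalues are $1-|S|/n$ for $S\subset[n]$, with the parity functions as eigenvectors. For $t_0=\lceil n\ln(2n/\epsilon)\rceil$ and all $x,y$,

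$$\big|2^n\Pi^{t_0}(x,y)-1\big|\le(1+e^{-t_0/n})^n-1\le\epsilon .$$

Conditioned on ending in $O$, the endpoint is therefore within $O(\epsilon)$ of uniform on $O$, however small $O$ is.

Let $p_t(y)$ be the probability of being in $O$ after $t$ steps from $y$. It depends only on the orbit of $y$. All its values for $t\le t_0$ follow from the counts $c(\cdot,\cdot)$ by $t_0$ sparse matrix–vector products.

Start anywhere. With $t$ steps remaining, move from $y$ to $y'$ with probability $\Pi(y,y')p_{t-1}(y')/p_t(y)$. This samples the conditioned walk using $O(nt_0)$ labels. Rescaling $\epsilon$ by a constant completes the proof. ∎
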